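\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\AKT}{\widehat{KT}}
\newcommand{\AW}{\widehat{W}}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cyclotomic BMW algebras]{Cyclotomic Birman--Wenzl--Murakami algebras:\\ Freeness by layering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an admissible ground ring, the cyclotomic Birman--Wenzl--Murakami algebra on $n$ strands is free of rank $r^n(2n-1)!!$ and is isomorphic to the cyclotomic Kauffman tangle algebra. We give a short proof of this theorem of Goodman--Hauschild Mosley and Wilcox--Yu. We draw tangles on the annulus and use crossing changes to reduce every instance of the cyclotomic relation to instances on two strands. The proof uses no representation theory and works over any admissible commutative ring.
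\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Goodman and Hauschild Mosley \cite{GH2,GH3} on cyclotomic Birman--Wenzl--Murakami (BMW) algebras.

\subsection{Background}
The BMW algebras \cite{BW,Mu} have two descriptions: by generators and relations, and as algebras of framed tangles modulo the Kauffman skein relations \cite{MT,MW}. The same is true of their affine versions. Goodman and Hauschild \cite{GH1} identified H\"aring-Oldenburg's affine BMW algebra $\AW_{n,S}$ \cite{HO} with the algebra $\AKT_{n,S}$ of tangles in the thickened annulus, over any ground ring $S$. The case of closed links had been settled earlier by Turaev \cite{Tu}.

\subsection{Cyclotomic algebras}
The affine algebra has a generator $y_1$ that winds one strand around the hole of the annulus. Given a monic polynomial $f$ of degree $r$, there are two ways to impose the relation $f(y_1)=0$. Dividing by the ideal $K_n$ generated by $f(y_1)$ gives the \emph{cyclotomic BMW algebra} $W_{n,S,r}$. Imposing the relation wherever a strand of a tangle winds around the hole amounts to dividing by an ideal $J_n\supseteq K_n$, and gives the \emph{cyclotomic Kauffman tangle algebra} $KT_{n,S,r}$.

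\subsection{Admissibility}
For arbitrary parameters these quotients can collapse. The condition that prevents this is due to Wilcox and Yu \cite{WY1}, and it concerns the $2$--strand algebra alone. All that we use of it is that $e_1, y_1e_1,\dots,y_1^{r-1}e_1$ are linearly independent in $W_{2,S,r}$.

\subsection{Results}
We prove that if $S$ is admissible, then $W_{n,S,r}\cong KT_{n,S,r}$, and both algebras are free of rank $r^n(2n-1)!!$ (Theorem \ref{thm:main}). The ring $S$ need not be an integral domain, and $f$ need not split.

Affine tangles are usually drawn from the side, with the hole as a vertical flagpole. We look at them from above. An instance of $f(y_1)$ can then be confined to a collar of the hole which no other strand enters, so that changing or smoothing crossings outside the collar leaves it intact. The usual induction on crossings puts each component in a horizontal layer of its own, in which it descends monotonically. The layer containing $f(y_1)$ has just two strands at the height of $f(y_1)$, and so admissibility applies to it.

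It follows that $J_n$ lies in the span $N_n$ of the layered tangles in which some arc carries a multiple of $f$. A count of strands shows that $N_n\subseteq K_n$. Thus
$$
K_n\subseteq J_n\subseteq N_n\subseteq K_n ,
$$
and the quotient by $N_n$ can be read off from a basis of the affine algebra.

We quote two results, the theorems of Turaev and of Goodman and Hauschild mentioned above. Neither involves the cyclotomic relation, and both are also prerequisites of \cite{GH2,GH3}.

\subsection{Related work}
The proof in \cite{GH2,GH3}, for integral domains, obtains a spanning set by straightening flagpole diagrams. It obtains linear independence from a universal admissible ring, the semisimple representation theory over its field of fractions, and the weights of the Markov trace. Wilcox and Yu \cite{WY2} construct a spanning set by algebraic calculation. They prove independence by means of a generic admissible ring, a Markov trace, and the cyclotomic Brauer algebra. Their theorem covers general commutative rings, even without our assumption that $\delta_0$ is invertible, so what is new here is the proof.

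Other proofs of freeness use seminormal representations \cite{RX,RS}, the Jones basic construction \cite{GG}, or parabolic category $\mathcal O$ for quantum groups \cite{GRS}. The argument below needs no generic admissible ring, no trace or representation of a cyclotomic algebra, and no calculation with the admissibility relations. Basis theorems for the affine Brauer category and its relatives have recently been proved without representations by a different method, that of checking the confluence of a rewriting system \cite{BS}.

Our tools are classical. Descending diagrams are used in \cite{MT,MW}, and on the annulus and other surfaces in \cite{Tu,Li}. The determinant argument in Proposition \ref{prop:affine basis} is that of Morton and Traczyk \cite{MT}, which was carried over to the affine case in \cite{GH1}; similar affine bases appear in \cite{GH1,GH2}. Describing a cyclotomic ideal in a basis of the affine algebra is a known strategy for Hecke algebras; see \cite[Chapter 7]{Kl}. The closest antecedent of our main step is \cite[Proposition 4.3]{GH2}, where $J_0=0$ is proved by a topological argument.

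\section{Preliminaries}

\subsection{The affine BMW algebra}
A \emph{ground ring} is a commutative unital ring $S$ with elements $\rho,q,\delta_0,\delta_1,\dots$, of which the first three are units, such that
\begin{equation}\label{eq:ground}
\rho\inv-\rho=(q\inv-q)(\delta_0-1).
\end{equation}

\begin{definition}
The $S$--algebra $\AW_{n,S}$ is generated by invertible elements $y_1,g_1,\dots,g_{n-1}$ and by elements $e_1,\dots,e_{n-1}$. The relations say that $g_i$ and $e_i$ commute with $g_j$ and $e_j$ when $|i-j|\ge2$, that they commute with $y_1$ when $i\ge2$, and that
\begin{gather*}
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad y_1g_1y_1g_1=g_1y_1g_1y_1,\\
g_i-g_i\inv=(q-q\inv)(1-e_i),\qquad e_i^2=\delta_0e_i,\qquad e_1y_1^je_1=\delta_je_1\quad(j\ge1),\\
e_ie_{i\pm1}e_i=e_i,\qquad g_ig_{i\pm1}e_i=e_{i\pm1}e_i,\qquad e_ig_{i\pm1}g_i=e_ie_{i\pm1},\\
g_ie_i=e_ig_i=\rho\inv e_i,\qquad e_ig_{i\pm1}e_i=\rho e_i,\qquad e_1y_1g_1y_1=y_1g_1y_1e_1=\rho e_1 .
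\end{gather*}
\end{definition}

These relations will enter only through Theorem \ref{thm:GH}.

\subsection{The affine Kauffman tangle algebra}
Let $A$ be a horizontal annulus and $I$ a vertical interval. The hole in $A\times I$ is the \emph{flagpole}. An \emph{$(m,n)$--tangle} is a framed tangle in $A\times I$ with $m$ vertices on the top and $n$ on the bottom. The product $ab$ places $a$ above $b$. (The opposite convention would serve equally well, since the relations of $\AW_{n,S}$ are invariant under reversal of words.) The mirror image of a tangle $a$ in a horizontal plane is written $a^*$.

Let $G_i$ and $E_i$ be the usual crossing and cup--cap on strands $i$ and $i+1$. Let $X_1$ be the braid whose first strand circles the flagpole once, passing inside the other strands, and put $Y_1=\rho X_1$. Let $U$ be the $(2,0)$--tangle consisting of a trivial arc, so that $E_1=UU^*$ on two strands. Put $\Theta_j=U^*X_1^jU$ for $j\ge0$.

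\begin{definition}
$\AKT(m,n)$ is the $S$--module generated by isotopy classes of $(m,n)$--tangles, subject to the following local relations.
\begin{enumerate}
\item (Crossing) $G-G\inv=(q-q\inv)(1-E)$ holds for two strands in any ball.
\item (Untwisting) A curl can be removed at the cost of a factor $\rho^{\pm1}$, the sign being fixed by $G_1U=\rho\inv U$.
\item (Free loops) A copy of $\Theta_j$ lying next to the flagpole, apart from the rest of the tangle, can be removed at the cost of a factor $\rho^{-j}\delta_j$.
\end{enumerate}
The algebra $\AKT(n,n)$ is denoted by $\AKT_{n,S}$, or by $\AKT_n$.
\end{definition}

The two theorems that we quote hold over every ground ring.

\begin{theorem}[Turaev \cite{Tu}; see {\cite[Section 2.4]{GH1}}]\label{thm:Turaev}
$\AKT_{0,S}$ is a free $S$--module of rank one, generated by the empty tangle.
\end{theorem}

\begin{theorem}[Goodman and Hauschild \cite{GH1}]\label{thm:GH}
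There is an algebra isomorphism $\AW_{n,S}\to\AKT_{n,S}$ with $y_1\mapsto Y_1$, $g_i\mapsto G_i$, and $e_i\mapsto E_i$.
\end{theorem}

We identify $\AKT_0$ with $S$, and $\AW_{n,S}$ with $\AKT_n$.

\subsection{The two cyclotomic quotients}
Let $L=S[y^{\pm1}]$. Fix a monic polynomial $f\in S[y]$ of degree $r\ge1$ whose constant term is a unit. In \cite{GH3}, $f=(y-u_1)\cdots(y-u_r)$ with the $u_i$ units. Since $y$ is invertible modulo $f$, the module $L/fL=S[y]/(f)$ is free with basis $1,y,\dots,y^{r-1}$.

\begin{definition}
For $n\ge1$, let $K_n$ be the two--sided ideal of $\AKT_n$ generated by $f(Y_1)$, and put $K_0=0$. For $n\ge0$, let $J_n\subseteq\AKT_n$ be the span of the products
$$
a\,f(Y_1)\,b,\qquad\text{$a$ an $(n,m)$--tangle, $b$ an $(m,n)$--tangle, $m\ge1$.}
$$
The \emph{cyclotomic BMW algebra} and the \emph{cyclotomic Kauffman tangle algebra} are
$$
W_{n,S,r}=\AKT_n/K_n,\qquad KT_{n,S,r}=\AKT_n/J_n .
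$$
\end{definition}

Dividing by $J_n$ is the same as imposing $f(Y_1)=0$ as a local skein relation: cut the tangle just above and just below the place where the relation is applied (cf.\ \cite[Section 1.2]{GH2}). Taking $m=n$ shows that $K_n\subseteq J_n$, so there is a canonical surjection $\varphi:W_{n,S,r}\to KT_{n,S,r}$.

\section{Layered tangles}

In this section $S$ is an arbitrary ground ring.

\subsection{Diagrams on the annulus}
Sliding the vertices along the boundary of $A\times I$ does not change the skein module. We slide them onto the outer wall, so that each lies on a vertical line of its own; its height on that line is immaterial. To recover the original picture, attach a thin shell outside the wall and prolong each end vertically in the shell, to the top or to the bottom as appropriate. We call these vertical segments the \emph{leads}. They lie outside the rest of the tangle.

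Projection to $A$ now represents each tangle by a \emph{diagram} on the annulus, with its ends on the outer circle. At a crossing, ``over'' means ``higher''. The framing is recorded by curls.

Fix a collar $C\subset A$ of the inner circle.

\begin{definition}
A \emph{marked tangle} is a tangle $T$ which meets $C\times I$ in a single short arc, the \emph{mark}. The mark enters $C\times I$, runs down a vertical segment, and leaves again. Let $T[y^k]$ be the result of replacing this segment by $Y_1^k$, drawn inside $C\times I$, and define $T[p]$ for $p\in L$ by linearity.

The \emph{width} of $T$, in its given position, is the number of points in which $T$ and its leads meet a generic horizontal annulus through the vertical segment.
\end{definition}

Suppose that $T$ has width $m$. Insert the windings very close to that horizontal annulus, and cut just above and just below them. The other $m-1$ strands pass outside the collar, so we obtain tangles $a$ and $b$ such that
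\begin{equation}\label{eq:cut}
T[p]=a\,p(Y_1)\,b\quad\text{for all $p\in L$, where $Y_1\in\AKT_m$.}
\end{equation}
Conversely, any product $a\,p(Y_1)\,b$ with $a$ and $b$ tangles has the form $T[p]$. To get $T$, draw $ab$ outside $C\times I$ and pull a short piece of the first strand, between $a$ and $b$, into $C\times I$. In particular, $J_n$ is spanned by the elements $T[f]$, where $T$ runs over the marked $(n,n)$--tangles.

In the diagram of a marked tangle, we keep all crossings and curls outside $C$, and we put an arrow on the mark in the direction of descent. The diagram and the arrow determine $T[p]$ for all $p$, since the mark can move freely up and down in $C\times I$.

\subsection{Layering}
The arcs of a tangle pair off its vertices, and this pairing is the \emph{Brauer diagram} of the tangle. For each Brauer diagram $d$, fix a list $(v_1,w_1),(v_2,w_2),\dots$ of its pairs, in the following order:
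\begin{enumerate}
\item first the pairs of top vertices;
\item then the pairs with $v_i$ on the top and $w_i$ on the bottom;
\item last the pairs of bottom vertices.
\end{enumerate}
In (1) and (3), let $v_i$ be the lower numbered vertex of its pair.

\begin{definition}
A tangle, marked or not, is \emph{layered} if the following conditions hold when the leads are disregarded.
\begin{enumerate}
\item The components lie in disjoint horizontal slabs. From the top down, the arcs come in the order of the list, followed by the closed loops.
\item Each arc descends monotonically from one end to the other. An arc without the mark descends from $v_i$ to $w_i$.
\item Each closed loop consists of a descending arc and a vertical segment joining its ends. If the loop contains the mark, then the mark is on the descending arc.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:layer}
Every tangle is a linear combination of layered tangles. For every marked tangle $T$, there are layered marked tangles $T_j$ and scalars $c_j\in S$ such that $T[p]=\sum_jc_jT_j[p]$ for all $p\in L$.
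\end{lemma}

\begin{proof}
We prove the second statement; for the first, omit the mark. The proof is by induction on the number of crossings in a diagram of $T$.

Every crossing lies outside $C$. So if $T'$ is obtained by changing a crossing, and $T_0$ and $T_\infty$ by smoothing it, then all three are marked tangles, and
$$
T[p]-T'[p]=\pm(q-q\inv)\bigl(T_0[p]-T_\infty[p]\bigr)\quad\text{for all } p\in L.
$$
Since $T_0$ and $T_\infty$ have fewer crossings, it suffices to show that $T$ can be made layered by changing crossings.

Traverse the diagram, taking the arcs in the order of the list and then the loops in any order. Start each loop at a point outside $C$ that is not a crossing. Follow the marked component in the direction of its arrow, each other arc from $v_i$ to $w_i$, and each other loop in either direction. Change crossings so that each is first met as an over--crossing. The new diagram can be lifted to $A\times I$ with the height decreasing throughout the traversal, each loop being closed by a vertical segment over its starting point. This lift is layered, and it runs down the mark in the direction of the arrow.
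\end{proof}

\begin{lemma}\label{lem:one arc}
Every element of $\AKT(2,0)$ has the form $p(Y_1)U$ with $p\in L$.
\end{lemma}

\begin{proof}
It is enough to consider a layered tangle. Each loop has a slab of its own, so it can be replaced by a scalar, by Theorem \ref{thm:Turaev}. What remains is an arc descending from the first vertex to the second. It is the graph of a path in $A$, so its isotopy class is determined, apart from the framing, by the homotopy class of that path. The tangles $X_1^kU$ $(k\in\Z)$ are arcs of this kind, one in each homotopy class. A change of framing contributes a power of $\rho$.
\end{proof}

\subsection{A basis of the affine algebra}
Let $d$ be a Brauer diagram with $n$ top and $n$ bottom vertices. There are $(2n-1)!!$ of these. For each $i$, fix an isotopy of $A$, stationary on $C$, that carries the first and second vertices of a $(2,0)$--tangle to $v_i$ and $w_i$. This identifies $\AKT(2,0)$ with the skein module of a slab with two ends, at $v_i$ and $w_i$.

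Stacking $n$ such slabs, in the order of the list, defines a multilinear map from $\AKT(2,0)^n$ to $\AKT_n$. Indeed, an isotopy or a skein relation in one slab disturbs neither the other slabs nor the leads. For $p_1,\dots,p_n\in L$, let
$$
T_d(p_1,\dots,p_n)\in\AKT_n
$$
be the stack with $p_i(Y_1)U$ in its $i$--th slab.

\begin{proposition}\label{prop:affine basis}
The elements $T_d(y^{k_1},\dots,y^{k_n})$, where $d$ is a Brauer diagram and $k\in\Z^n$, form an $S$--basis of $\AKT_n$.
\end{proposition}

\begin{proof}
They span: apply Lemma \ref{lem:layer}, and evaluate each slab by Theorem \ref{thm:Turaev} or Lemma \ref{lem:one arc}.

Let $\Lambda$ be the quotient of $\Z[\rho^{\pm1},q^{\pm1},\delta_0^{\pm1},\delta_1,\dots]$, with the parameters as indeterminates, by the relation \eqref{eq:ground}. This relation has degree one in $\delta_0$, with coprime coefficients, so it is irreducible and $\Lambda$ is an integral domain. Skein modules are defined by generators and relations, so $\AKT_{n,S}=\AKT_{n,\Lambda}\otimes_\Lambda S$. Hence it suffices to prove linear independence over $\Lambda$.

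Up to a power of $\rho$, the element indexed by $(d,k)$ is a tangle $B_{d,k}$. Let $\cl:\AKT_{n,\Lambda}\to\AKT_{0,\Lambda}=\Lambda$ be the linear map that joins each top vertex to the corresponding bottom vertex along the outside. It is enough to show that every finite principal submatrix of
$$
\bigl(\cl(B_{d,k}\,B_{d',k'}^*)\bigr)
$$
has non--zero determinant.

Specialize $\rho$ and $q$ to $1$, leaving the $\delta_j$ indeterminate. Crossings and framings can then be changed freely, so a link has the value $\prod\delta_{|w|}$, where $w$ runs over the winding numbers of its components. The closure of $B_{d,k}B_{d',k'}^*$ has fewer than $n$ components if $d\ne d'$. If $d=d'$, it has $n$ components, with winding numbers $\pm(k_i-k_i')$. Thus the diagonal entries become $\delta_0^n$, and all other entries have smaller degree in $\delta_0$. Each of the determinants therefore specializes to a monic polynomial in $\delta_0$, and is non--zero.
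\end{proof}

\section{The 2--strand algebra and admissibility}

\begin{definition}\label{def:admissible}
The ground ring $S$, together with the polynomial $f$, is \emph{admissible} if $e_1,y_1e_1,\dots,y_1^{r-1}e_1$ are linearly independent over $S$ in $W_{2,S,r}$.
\end{definition}

\begin{remark}
In \cite[Section 3.1]{GH3}, following \cite{WY1}, admissibility is defined by three equivalent conditions, with $q-q\inv$ assumed to be neither zero nor a zero--divisor. The first of these conditions is the linear independence above, together with ``weak admissibility''. So a ring that is admissible in the sense of \cite{GH3} is admissible in our sense.
\end{remark}

Since $1,y,\dots,y^{r-1}$ is a basis of $L/fL$, admissibility says that, for $p\in L$,
\begin{equation}\label{eq:admissible}
p(Y_1)E_1\in K_2\quad\Longrightarrow\quad p\in fL .
\end{equation}

\begin{lemma}\label{lem:width two}
Let $S$ be admissible, and let $T$ be a marked tangle of width $2$.
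\begin{enumerate}
\item If $T$ is a $(2,0)$--tangle, then $T[f]=p(Y_1)U$ for some $p\in fL$.
\item If $T$ is a $(0,0)$--tangle, then $T[f]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, we have $T[f]=a\,f(Y_1)\,b$ with $Y_1\in\AKT_2$.

In case (1), Lemma \ref{lem:one arc} gives $T[f]=p(Y_1)U$ for some $p\in L$. Both $a$ and $bU^*$ are $(2,2)$--tangles, so
$$
p(Y_1)E_1=T[f]\,U^*=a\,f(Y_1)\,(bU^*)\in K_2 .
$$
Hence $p\in fL$, by \eqref{eq:admissible}.

In case (2), $T[f]$ is a scalar $c$, and
$$
cE_1=U\,T[f]\,U^*=(Ua)\,f(Y_1)\,(bU^*)\in K_2 .
$$
Hence $c=0$, by Definition \ref{def:admissible}.
\end{proof}

\section{Freeness and the isomorphism theorem}

Let $N_n\subseteq\AKT_n$ be the span of the elements $T_d(p_1,\dots,p_n)$ in which at least one $p_i$ belongs to $fL$. In particular, $N_0=0$.

\begin{proposition}\label{prop:J in N}
If $S$ is admissible, then $J_n\subseteq N_n$ for all $n\ge0$.
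\end{proposition}

\begin{proof}
By Lemma \ref{lem:layer}, it suffices to show that $T[f]\in N_n$ when $T$ is a layered marked $(n,n)$--tangle. Let $d$ be its Brauer diagram. We evaluate $T[f]$ one slab at a time. An unmarked loop is a scalar, by Theorem \ref{thm:Turaev}. An unmarked arc has the form $p(Y_1)U$, by Lemma \ref{lem:one arc}.

Now consider the marked component on its own. If it is a loop, it meets the level of the mark twice: once at the mark, and once on the vertical segment that closes it. So it has width $2$, and $T[f]=0$ by Lemma \ref{lem:width two}(2).

If it is the $i$--th arc, regard it as a $(2,0)$--tangle, so that both of its leads run upward. In whichever direction the arc descends, it meets the level of the mark twice: once at the mark, and once on the lead from its lower end. By Lemma \ref{lem:width two}(1), the $i$--th slab of $T[f]$ equals $p_i(Y_1)U$ with $p_i\in fL$. Thus $T[f]$ is a scalar multiple of an element $T_d(p_1,\dots,p_n)$ with $p_i\in fL$.
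\end{proof}

\begin{lemma}\label{lem:N in K}
Over any ground ring, $N_n\subseteq K_n$.
\end{lemma}

\begin{proof}
By linearity, it suffices to consider $x=T_d(p_1,\dots,p_n)$ with $p_i\in fL$ and every other $p_j$ a power of $y$. Up to a power of $\rho$, we have $x=T[p_i]$, where $T$ is a layered tangle without loops, marked on its $i$--th arc, in which the $j$--th arc descends from $v_j$ to $w_j$ for every $j$.

We bound the width $m$ of $T$. Suppose that $d$ has $s$ pairs of top vertices, and hence $s$ pairs of bottom vertices. Each of the $n-2s$ arcs joining top to bottom descends all the way, leads included, and so meets the level of the mark once. An arc with both ends on the top meets that level twice if its slab is the $i$--th or a lower one, and otherwise misses it. An arc with both ends on the bottom meets it twice if its slab is the $i$--th or a higher one, and otherwise misses it. The top pairs precede the bottom pairs in the list, so the level cannot meet arcs of both of these kinds. Therefore $m\le(n-2s)+2s=n$, and $n-m$ is even.

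Add $(n-m)/2$ small trivial circles, away from $T$ and from the collar, each crossing the level of the mark twice. This multiplies $T[p_i]$ by a power of the unit $\delta_0$, and makes the width exactly $n$. By \eqref{eq:cut}, we have $x\in\AKT_n\,p_i(Y_1)\,\AKT_n\subseteq K_n$.
\end{proof}

\begin{theorem}[Goodman and Hauschild Mosley \cite{GH2,GH3}, Wilcox and Yu \cite{WY2}]\label{thm:main}
For every admissible ground ring $S$ and every $n\ge0$, the map $\varphi:W_{n,S,r}\to KT_{n,S,r}$ is an isomorphism. Both algebras are free $S$--modules of rank $r^n(2n-1)!!$, with basis the images of
$$
T_d(y^{k_1},\dots,y^{k_n}),\qquad \text{$d$ a Brauer diagram},\quad 0\le k_1,\dots,k_n\le r-1 .
$$
\end{theorem}

\begin{proof}
Proposition \ref{prop:J in N} and Lemma \ref{lem:N in K} give $K_n\subseteq J_n\subseteq N_n\subseteq K_n$. So the three modules are equal, and $\varphi$ is an isomorphism.

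By Proposition \ref{prop:affine basis}, the maps $T_d$ identify $\AKT_n$ with $\bigoplus_dL^{\otimes n}$. Under this identification, $N_n$ is spanned by the tensors having a factor in $fL$. Hence
$$
\AKT_n/N_n\cong\bigoplus_d\,(L/fL)^{\otimes n},
$$
which is free with the stated basis.
\end{proof}

\begin{corollary}
If $S$ is admissible, then the natural map $W_{n,S,r}\to W_{n+1,S,r}$ is injective, and it has a left inverse which is a map of $W_{n,S,r}$--bimodules.
\end{corollary}

\begin{proof}
Adding a strand on the outside, and closing the outermost strand, both take a product $a\,f(Y_1)\,b$ to a product of the same form. So both operations pass to the cyclotomic tangle algebras, and hence to the cyclotomic BMW algebras. The second is a bimodule map, and applying it after the first is multiplication by the unit $\delta_0$.
\end{proof}

\end{document}
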